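# The location of isospin breaking in the πN system

Claude

*Autonomous unpublished manuscript*

**Abstract**

An isospin violation of about 7.5% has been reported in the s wave of low-energy πN scattering, and has been ascribed to the charge-exchange reaction alone. It is proved here that the breaking cannot be confined to that reaction, or to any other. The assumptions are unitarity, fixed-$t$ analyticity with crossing, and the nucleon poles. No model and no expansion in the size of the breaking are used. In each partial wave, the $\pi^-p$ elastic amplitude on an arbitrarily short energy interval determines the charge-exchange amplitude (up to sign) and the $\pi^0n$ amplitude. Any one of the eight πN amplitudes determines the other seven. If $\pi^\pm p$ elastic scattering is isospin-symmetric in a single partial wave, the triangle relation holds in that wave and the three πNN coupling constants have equal magnitude. Numerically, the published elastic phase shifts at 30–70 MeV leave room for an excess of only about 0.06% in the charge-exchange s wave. An excess of 7.5% requires a rise of at least 12–14% in the absorptive part of the $\pi^-p$ elastic s wave.

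*PACS numbers:* 13.75.Gx, 11.30.Hv, 11.55.Bq

## 1 Introduction

Isospin symmetry links the amplitudes of the two elastic reactions $\pi^\pm p\to\pi^\pm p$ and of the single-charge-exchange (SCX) reaction $\pi^-p\to\pi^0n$ through the triangle relation. Two analyses of low-energy data found this relation violated by about 7% [1,2]. Matsinos [3] then observed that one isospin-symmetric solution describes both elastic reactions, and concluded that the SCX reaction is responsible.

Later work has not settled this attribution. Mechanisms acting in elastic scattering ($\rho^0$–$\omega$ mixing) and in SCX ($\eta$–$\pi^0$ mixing) have both been considered [4,5]. Chiral perturbation theory at third order gives a violation of $(1.5\pm1.1)\%$ at threshold. It places the larger shifts in the elastic channels, although their uncertainties exceed the shifts themselves [6,7]. A Roy–Steiner fit to the cross sections [8] and the pionic-atom data [9] are compatible with no violation. None of these studies asks whether a breaking confined to one reaction can exist at all.

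The present work answers that question. Its objectives are the following.

a) To show that one partial wave of $\pi^-p$ elastic scattering fixes the same wave of the SCX reaction, in modulus and in phase, without isospin symmetry (Theorem 1).

b) To give a necessary and sufficient condition for isospin symmetry which involves only the two elastic reactions (Theorem 2), and to show that a breaking affects all reactions or none (Theorem 3).

c) To obtain the optimal lower bound on the elastic effect which must accompany the SCX effect of Ref. [3] (Theorem 4).

The closest earlier work in spirit is that of Blankenbecler, Coon, and Roy [10], who used unitarity and crossing to determine which internal symmetries an S matrix can have. It is elementary that, in a unitary two-channel matrix, one diagonal element fixes the moduli of the others and leaves one phase free (see, e.g., Ref. [11]). Ambiguities which survive unitarity have recently been stressed by Švarc [12]. Extracting a charge-exchange amplitude from an absorptive part is also a familiar idea [13], and the short nucleon cut of the πN partial waves is classical [14]. The step which I have not found in the literature is that this cut removes the free phase completely.

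As in Refs. [1–3], the amplitudes are the hadronic ones, with photons and mass splittings removed. The physical masses are restored in Section 2.3. The nucleon and pion masses are $m$ and $\mu$, and $s+t+u=2m^2+2\mu^2$. The centre-of-mass energy, momentum, and nucleon energy are $W=\sqrt s$, $q$, and $E$. Three values of $s$ will be needed:

$$s_1=m^2+2\mu^2,\qquad s_0=(m+\mu)^2,\qquad s_{\rm in}=(m+2\mu)^2 .$$

The interval $\mathcal W=(s_0,s_{\rm in})$ will be called the window.

With parity and time-reversal invariance there are eight amplitudes, each described by the usual invariant functions $A$ and $B$. Their partial waves are [7,14]

$$f_{\ell\pm}=\frac{(E+m)[A_\ell+(W-m)B_\ell]+(E-m)[-A_{\ell\pm1}+(W+m)B_{\ell\pm1}]}{16\pi W},\tag{1}$$

where $X_\ell=\int_{-1}^1X\,P_\ell(z)\,dz$ and $t=-2q^2(1-z)$. In a given wave, $S_{ab}=\delta_{ab}+2iqf_{ab}$. The label $c$ denotes the channel with a charged pion and $0$ the channel with a neutral pion. Unless stated otherwise, these are $\pi^-p$ and $\pi^0n$. The $\pi^+p$ element is written $S_+$.

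The assumptions are as follows.

**A1 (unitarity).** In the window, $|S_+|=1$, and likewise for $\pi^-n$. The $2\times2$ matrices of the sectors $(\pi^-p,\pi^0n)$ and $(\pi^+n,\pi^0p)$ are symmetric and unitary.

**A2 (analyticity and crossing).** Apart from the nucleon poles, $A$ and $B$ are holomorphic for $s,u\notin[s_0,\infty)$ and $t\in\mathcal T$. Here $\mathcal T$ is a thin complex neighbourhood of the interval $[-4q^2(s_{\rm in}),4\mu^2)$. The functions are continuous up to the window from above. Crossed reactions are described by the same functions, with $s\leftrightarrow u$.

**A3 (nucleon poles).** The poles occur only in $B$. The $u$-channel pole is $\gamma/(u-m^2)$, with

$$\gamma_+=2g_c^2,\qquad \gamma_{cc}=0,\qquad \gamma_{c0}=\sqrt2\,g_cg_p,\qquad \gamma_{00}=g_n^2 .\tag{2}$$

For the sector $(\pi^+n,\pi^0p)$, interchange $g_p$ and $g_n$. The constants $g_c$, $g_p$, and $g_n$ belong to the $\pi^\pm pn$, $\pi^0pp$, and $\pi^0nn$ vertices. They are real and non-zero, and otherwise arbitrary. Isospin symmetry would make them equal.

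Assumption A2 is the analyticity expressed by fixed-$t$ dispersion relations. It is weaker than the Mandelstam representation [15], and of the type obtained in axiomatic field theory [16].

## 2 The two elastic-scattering reactions

### 2.1 Information contained in one partial wave

Fix a partial wave and an open interval $I\subset\mathcal W$. The argument has four steps.

**I. Continuation to the nucleon cut.** For real $s\in[s_1,s_{\rm in})$ one has $q^2>-\mu^2$. The values of $t$ in Eq. (1) therefore lie in $\mathcal T$. The values of $u$ are bounded as follows:

- For $q^2\le0$, one has $t\ge0$ and $u\le2m^2+2\mu^2-s\le m^2$.
- For $q^2>0$, one has $u\le(m^2-\mu^2)^2/s<m^2$.

Thus the projection never meets the $u$-channel cut, and it meets the $u$-channel pole only at $s=s_1$, $z=1$. The $s$-channel pole lies below $s_1$.

Let $U$ be the part of the upper half-plane inside a sufficiently thin neighbourhood of $[s_1,s_{\rm in})$. It follows that every $S_{ab}$ is holomorphic in $U$ and continuous up to $\mathcal W$. In a small disc $\Delta$ around $s_1$, all terms are holomorphic except the projection of the $u$-channel pole. That projection is

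$$\int_{-1}^1\frac{P_\ell(z)\,dz}{u-m^2}=\frac{Q_\ell(z_0)}{q^2},\qquad z_0=1-\frac{s-s_1}{2q^2}.$$

Put $L=\ln[(s-s_1)/\mu^2]$. Since $z_0-1$ has a simple zero at $s_1$, the Legendre function $Q_\ell(z_0)$ equals $-\frac12P_\ell(z_0)L$ plus a function holomorphic in $\Delta$. Hence, in the upper half of $\Delta$,

$$S_{ab}=h_{ab}(s)+\gamma_{ab}K(s)\,L,\tag{3}$$

$$K=-\frac{i}{16\pi Wq}\Big[(E+m)(W-m)P_\ell(z_0)+(E-m)(W+m)P_{\ell\pm1}(z_0)\Big].$$

The functions $h_{ab}$ and $K$ are holomorphic in $\Delta$, and $K$ is the same for all reactions. At $s_1$ the bracket equals $2(EW-m^2)=s_1-m^2-\mu^2=\mu^2$. Therefore $K(s_1)\ne0$ in every wave.

Call a symmetric $2\times2$ matrix *admissible* if it meets three conditions:

- Its elements are holomorphic in $U$ and continuous up to $\mathcal W$.
- They have the form (3), with real constants $\gamma_{cc}=0$, $\gamma_{c0}\ne0$, and $\gamma_{00}>0$.
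- The matrix is unitary on $I$.

The matrices of both two-channel sectors are admissible.

**II. Two facts about analytic functions.** First, a function holomorphic in $U$ and continuous up to $\mathcal W$ vanishes identically if it vanishes on a subinterval of $\mathcal W$. This follows from Schwarz reflection.

Second, suppose that $\sum_{k=0}^Na_k(s)L^k=0$ in the upper half of $\Delta$, with all $a_k$ holomorphic in $\Delta$. Continuing $n$ times around $s_1$ gives $\sum_ka_k(s)(L+2\pi in)^k=0$ for every integer $n$. A polynomial with infinitely many roots is zero, so all $a_k$ vanish.

Consequently, a polynomial relation among elements of admissible matrices which holds on $I$ is an identity between polynomials in an independent variable $L$. The coefficients belong to the field of meromorphic functions on $\Delta$. Over this field we write

$$S_{cc}=h,\qquad S_{c0}=\gamma_{c0}K\,(L-a),\qquad S_{00}=\gamma_{00}K\,(L-b).\tag{4}$$

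**III. Unitarity.** On $I$ one has $|S_{cc}|^2=|S_{00}|^2=1-\rho$, where $\rho=|S_{c0}|^2$. One also has $S_{cc}^*S_{c0}+S_{c0}^*S_{00}=0$. These relations give

$$\rho\,S_{00}=-S_{cc}^*S_{c0}^2,\qquad \rho\,S_{cc}=-S_{00}^*S_{c0}^2,\qquad \rho\,S_{cc}S_{00}=-(1-\rho)S_{c0}^2 .\tag{5}$$

By step II, neither $S_{c0}$ nor $S_{00}$ vanishes on a subinterval, because both contain $L$. Hence $\rho>0$ on a dense subset of $I$. Also $h\not\equiv0$, because $|S_{cc}|=|S_{00}|$.

**IV. Comparison of two solutions.** Let $S$ and $S'$ be admissible, and let one of their elements agree on $I$. All moduli then agree on $I$. Put $\lambda=\gamma'_{c0}/\gamma_{c0}$, a real constant. There are three cases.

a) *$S'_{cc}=S_{cc}$.* The first of Eqs. (5) gives

$$S_{c0}^2\,S'_{00}=S_{c0}'^{\,2}\,S_{00}\tag{6}$$

on $I$. No complex conjugate remains in this relation, so step II applies:

$$\gamma'_{00}\,(L-a)^2(L-b')=\lambda^2\gamma_{00}\,(L-a')^2(L-b).$$

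The leading coefficients give $\gamma'_{00}=\lambda^2\gamma_{00}$. Each cubic has exactly one multiple root, so $a'=a$, and then $b'=b$. Thus $S'_{c0}=\lambda S_{c0}$ and $S'_{00}=\lambda^2S_{00}$ throughout $U$. Equality of the moduli on $I$ forces $\lambda^2=1$.

b) *$S'_{00}=S_{00}$.* The second of Eqs. (5) gives $S_{c0}^2S'_{cc}=S_{c0}'^{\,2}S_{cc}$, that is, $(L-a)^2h'=\lambda^2(L-a')^2h$. Hence $h'=\lambda^2h$ and $a'=a$. The moduli again force $\lambda^2=1$.

c) *$S'_{c0}=\pm S_{c0}$.* The third of Eqs. (5) gives $S'_{cc}S'_{00}=S_{cc}S_{00}$, that is, $\gamma'_{00}h'(L-b')=\gamma_{00}h(L-b)$. Hence $b'=b$ and $h'=(\gamma_{00}/\gamma'_{00})h$. The factor is a positive constant, and the moduli force it to be 1.

This proves the first result.

**Theorem 1.** *If two admissible matrices agree in any one element on $I$ (up to sign, for the off-diagonal element), then throughout the window*

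$$S'_{cc}=S_{cc},\qquad S'_{00}=S_{00},\qquad S'_{c0}=\lambda S_{c0}.$$

*Moreover, $\gamma'_{00}=\gamma_{00}$ and $\lambda=\gamma'_{c0}/\gamma_{c0}=\pm1$.*

The sign $\lambda$ is a ratio of coupling constants, so it is the same in all waves. It reflects the freedom $\pi^0\to-\pi^0$.

The determination is constructive. By Eqs. (5), the purely elastic quantity $D=S_{cc}-1/S_{cc}^*$ equals $S_{c0}^2/S_{00}$ in the window. Its continuation to $\Delta$ is

$$D=\frac{\gamma_{c0}^2}{\gamma_{00}}\,K\,\frac{(L-a)^2}{L-b}.$$

The zero and the pole in $L$ give $a$ and $b$; if there is no pole, then $b=a$. Equations (4) then give $S_{c0}$ and $S_{00}$, with the constants fixed by the known moduli. Letting $L\to\infty$ and using Eqs. (2), one also finds

$$\frac{g_p^2}{g_n^2}=\lim_{s\to s_1}\frac{D(s)}{S_+(s)} .\tag{7}$$

The asymmetry between the two neutral-pion couplings is therefore contained in any one wave of $\pi^\pm p$ elastic scattering.

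Nucleon exchange is essential to the proof. Consider the substitution $S_{c0}\to e^{i\alpha}S_{c0}$, $S_{00}\to e^{2i\alpha}S_{00}$, with $e^{i\alpha}=(1+i\epsilon q)/(1-i\epsilon q)$ and small real $\epsilon$. It preserves $S_{cc}$, unitarity, and analyticity in $U$. It is excluded because it changes the energy dependence of the coefficient of $L$.

### 2.2 On isospin-symmetry violation

The elastic amplitudes of a wave are called isospin-symmetric if

$$S_+=e^{2i\delta_3},\qquad S_{cc}=\tfrac13\big(e^{2i\delta_3}+2e^{2i\delta_1}\big)\tag{8}$$

with real phase shifts. This is the form of the elastic solution of Ref. [3]. It is equivalent to $|S_{1/2}|=1$, where $S_{1/2}=(3S_{cc}-S_+)/2$.

From the elastic amplitudes alone, define the symmetric matrix $\hat S$ by

$$\hat S_{cc}=S_{cc},\qquad \hat S_{c0}=\frac{S_+-S_{cc}}{\sqrt2},\qquad \hat S_{00}=\frac{S_++S_{cc}}{2}.$$

This is $\mathrm{diag}(S_+,S_{1/2})$, rotated by the orthogonal matrix of Clebsch–Gordan coefficients. The triangle relation is $S_{c0}=\hat S_{c0}$. Whether or not isospin symmetry holds,

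$$|S_{c0}|^2-|\hat S_{c0}|^2=\tfrac23\big(1-|S_{1/2}|^2\big).\tag{9}$$

Indeed, by A1, both sides equal $\frac12\big(1-3|S_{cc}|^2+2\,\mathrm{Re}\,S_{cc}S_+^*\big)$.

Suppose now that Eqs. (8) hold on $I$. Then $\hat S$ is unitary on $I$. It has the form (3), with $\hat\gamma_{cc}=0$, $\hat\gamma_{c0}=\sqrt2g_c^2$, and $\hat\gamma_{00}=g_c^2$. It is therefore admissible, and it shares the element $S_{cc}$ with the true matrix. Theorem 1 gives

$$S_{c0}=\lambda\hat S_{c0},\qquad S_{00}=\hat S_{00},\qquad \lambda=g_p/g_c=\pm1,\qquad g_n^2=g_c^2 .$$

Conversely, $|S_{c0}|=|\hat S_{c0}|$ implies Eqs. (8), by Eq. (9). This proves the second result.

**Theorem 2.** *Under A1–A3, the following are equivalent in any one partial wave:*

*a) the two elastic amplitudes are isospin-symmetric on some energy interval;*

*b) the SCX amplitude has the modulus required by the triangle relation on some energy interval;*

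*c) throughout the window, the triangle relation holds (up to the sign convention for $\pi^0$) and $S_{00}=(S_++S_{cc})/2$.*

*Each of them implies $g_p^2=g_n^2=g_c^2$.*

Any violation of the triangle relation, even a pure phase, thus appears in the same wave of elastic scattering. Any difference among the squared coupling constants appears in every elastic wave. Isospin-breaking vertices which involve neutral pions only [17] leave the elastic reactions untouched at tree level, but cannot do so exactly.

There is a simple reason why elastic fits can miss this. Write $\tau=qf$, and assume $|3\,\mathrm{Re}\,\tau_{cc}-\mathrm{Re}\,\tau_+|\le1$, which is amply satisfied at low energy. The choice

$$\sin2\delta_1=3\,\mathrm{Re}\,\tau_{cc}-\mathrm{Re}\,\tau_+$$

in Eqs. (8) then reproduces $\tau_+$ and $\mathrm{Re}\,\tau_{cc}$ exactly, however large the breaking is. At a given energy, the entire elastic test of the symmetry resides in $\mathrm{Im}\,\tau_{cc}$, which is of second order in the small amplitudes. A successful joint description of the real parts does not locate the breaking.

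### 2.3 The physical masses

Equal masses are needed to give isospin symmetry a meaning. They are not needed to determine the SCX amplitude from the elastic one.

Restore the physical masses, still without photons, and put $S_{ab}=\delta_{ab}+2i\sqrt{q_aq_b}\,f_{ab}$. Assume A1 between the $\pi^-p$ threshold and the first inelastic threshold. Assume A2 for the SCX and $\pi^0n$ amplitudes, with cuts starting at the lowest thresholds. For these two amplitudes, let $\mathcal T$ include the discs $|t|<(m_{\pi^\pm}+m_{\pi^0})^2$ and $|t|<4m_{\pi^0}^2$, respectively. Equation (6) is unchanged, and only $S_{c0}$ and $S_{00}$ have to be continued.

Step I applies to $S_{00}$ with the masses $m_n$ and $m_{\pi^0}$. Its branch point is at $W=958.8$ MeV.

For $S_{c0}$, let $\omega$ denote the pion energy, and let primes refer to the final state. Then

$$t=(\omega-\omega')^2-q^2-q'^2+2qq'z,\qquad u=(E-\omega')^2-q^2-q'^2-2qq'z .$$

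Between the two thresholds, $|t|$ is small and $u$ is far from its singularities. Below both, $q=i\kappa$ and $q'=i\kappa'$, and

$$0\le t\le m_{\pi^\pm}^2+m_{\pi^0}^2+2(\kappa\kappa'-\omega\omega')<(m_{\pi^\pm}+m_{\pi^0})^2 .$$

The largest value of $u$ is $m_p^2+m_{\pi^0}^2-2(E\omega'-\kappa\kappa')$. It rises with non-zero slope as $W$ falls, and reaches $m_p^2$ at $W=959.4$ MeV.

The pole term is now $B=\gamma_{c0}/(u-m_p^2)$, $A=\frac12(m_p-m_n)B$. Projecting it with the unequal-mass form of Eq. (1) (Eq. (2.17) of Ref. [7]) gives the structure (3) at this new branch point. The bracket in $K$ becomes

$$N(W-m_n)P_\ell(z_0)+\frac{qq'}{N}(W+m_n)P_{\ell\pm1}(z_0),\qquad N=\sqrt{(E+m_p)(E'+m_n)},$$

where $z_0$ is the position of the pole in $z$. At the branch point, $z_0=1$, $\kappa=136.1$ MeV, and $\kappa'=131.8$ MeV. The bracket equals $1.88\times10^4$ MeV², so $K\ne0$.

This point lies above the branch point of $S_{00}$, so $S_{00}$ and $S'_{00}$ are holomorphic there. Equation (6) becomes $(L-a)^2S'_{00}=\lambda^2(L-a')^2S_{00}$. As in step IV b), it follows that $a'=a$, $S'_{00}=\lambda^2S_{00}$, and $\lambda^2=1$.

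*With the physical masses, too, each $\pi^-p$ elastic partial wave determines the corresponding SCX wave up to sign, and the $\pi^0n$ wave.*

## 3 The SCX reaction

We return to equal masses. The SCX reaction connects the two sectors, because crossing turns $\pi^-p\to\pi^0n$ into $\pi^0p\to\pi^+n$.

Suppose that two sets of amplitudes obey A1–A3, and that they agree for one reaction on an energy interval, at all angles. By step II, applied in $s$ at small fixed negative $t$, their functions $A$ and $B$ agree in the cut $s$ plane. By the identity theorem they agree on the whole connected domain of A2. The crossed reaction then agrees as well.

Within a sector, Theorem 1 carries the agreement from one element to the other two, in every wave and with one sign $\lambda$. These two operations connect all eight amplitudes:

$$\pi^+p\;\longleftrightarrow\;\{\pi^-p,\ \pi^0n,\ \pi^-p\to\pi^0n\}\;\longleftrightarrow\;\{\pi^+n\to\pi^0p,\ \pi^0p,\ \pi^+n\}\;\longleftrightarrow\;\pi^-n .$$

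The arrows denote crossing and the braces denote Theorem 1.

Next, suppose that Eqs. (8) hold in every wave. By Theorem 2, the SCX amplitude is $\lambda/\sqrt2$ times the difference of the $\pi^+p$ and $\pi^-p$ amplitudes. Crossing only reverses the sign of this difference. The two sectors therefore have the same off-diagonal element up to sign. Step IV c) shows that their diagonal elements are equal: $\pi^+n$ equals $\pi^-p$, and $\pi^0p$ equals $\pi^0n$. Crossing then equates $\pi^-n$ with $\pi^+p$. These are all the isospin relations, and the third result follows.

**Theorem 3.** *Under A1–A3, any one of the eight πN amplitudes, given on an energy interval in the window, determines the other seven up to the common sign of the two SCX amplitudes. A set of amplitudes which differs from an isospin-symmetric set by more than this sign therefore differs from it in every reaction. All eight amplitudes are isospin-symmetric if and only if the $\pi^\pm p$ elastic amplitudes are so in every wave.*

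It remains to quantify the effect of Ref. [3]. Only unitarity is used for this, so the result applies directly to the phase shifts tabulated there. That paper measures the breaking in the s wave by

$$ISB=2\,\frac{r-1}{r+1},\qquad r=\frac{\mathrm{Re}\,\tau_{c0}}{\mathrm{Re}\,\hat\tau},$$

where $\hat\tau$ is the prediction of the elastic solution (8):

$$\hat\tau=\frac{\sqrt2}{3}\,e^{i\chi}\sin(\delta_3-\delta_1),\qquad \chi=\delta_1+\delta_3 .$$

We take $\hat\tau\neq0$ and $\cos\chi>0$. Let the elastic solution have $\tau_{cc}=x+iy_0$, where $y_0=(\sin^2\delta_3+2\sin^2\delta_1)/3<\frac12$. Let the true amplitude be $x+iy$, with the same real part. Unitarity gives

$$(\tfrac12-y)^2=\tfrac14-x^2-|\tau_{c0}|^2,\qquad (\tfrac12-y_0)^2=\tfrac14-x^2-|\hat\tau|^2 .$$

Subtract these equations and use $|\tau_{c0}|\ge|\mathrm{Re}\,\tau_{c0}|=|r\hat\tau|\cos\chi$. The result is

$$(\tfrac12-y)^2\le(\tfrac12-y_0)^2-\Gamma,\qquad \Gamma=\tfrac29\sin^2(\delta_1-\delta_3)\,(r^2\cos^2\chi-1).$$

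Equality holds for real $\tau_{c0}$. That choice is part of a symmetric unitary matrix, obtained by setting $S_{00}=-S_{cc}^*S_{c0}/S_{c0}^*$. Setting $y=y_0$ requires $\Gamma\le0$, that is, $r\le1/\cos\chi$. This proves the last result.

**Theorem 4.** *If the $\pi^-p$ elastic amplitude keeps its isospin-symmetric value, then, for $r>0$,*

$$ISB\le2\tan^2(\chi/2).\tag{10}$$

*If only its real part is kept, its imaginary part obeys*

$$y\ge\tfrac12-\sqrt{(\tfrac12-y_0)^2-\Gamma}.\tag{11}$$

*Both bounds are optimal under unitarity at a given energy.*

Table 1 lists the values obtained by substituting the phase shifts of Ref. [3] and $ISB=(7.5\pm1.3)\%$. The reported effect exceeds the bound (10) by a factor of more than 100. By Eq. (11), it needs a relative change in the elastic absorptive part which is larger than the SCX effect itself.

The analyzing power is sensitive to this change. With s and p waves only, and without electromagnetic terms,

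$$P=\frac{2\,\mathrm{Im}(GH^*)}{|G|^2+|H|^2},\qquad G=\tau_{0+}+(2\tau_{1+}+\tau_{1-})\cos\theta,\qquad H=(\tau_{1+}-\tau_{1-})\sin\theta .$$

For $\pi^-p$ scattering at 50 MeV and $\theta=150^\circ$, the phase shifts of Ref. [3] give

$$G=0.01594+0.00471\,i,\qquad H=0.02107+0.00156\,i .$$

The minimal shift of Table 1 adds $0.00137\,i$ to $G$. The analyzing power rises from 0.21 to 0.28, while the differential cross section changes by 2%.

This suggests a test of the reported effect which does not involve the normalization of the SCX data. One fits the elastic data, including analyzing powers such as those of Ref. [18], with $|S_{1/2}|$ as an extra s-wave parameter. Equation (9) converts the result into the modulus of the SCX amplitude. Such a fit must include the electromagnetic corrections, and has not been carried out here.

## 4 Conclusions

Reference [3] asked which reaction is responsible for isospin breaking in the πN system. Under A1–A3, no single reaction can be: the breaking occurs in all eight amplitudes or in none. For the SCX reaction the statement holds wave by wave, since $\pi^-p$ elastic scattering fixes the modulus through unitarity and the phase through the nucleon cut. That determination also holds with the physical masses.

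The elastic solution of Ref. [3] and its 7.5% SCX effect cannot both be exact. If the effect is real and the real part of the elastic amplitude is right, the absorptive part of the $\pi^-p$ s wave is too small in that solution by at least 12–14%. This does not contradict the finding that no elastic violation was visible within the experimental uncertainties.

The limits of these results should be stated. Theorems 1–3 concern exact amplitudes without photons, and they take amplitudes rather than cross sections as input. They rest on an analytic continuation which amplifies errors, so Eq. (7) is not a practical way of measuring coupling constants. Equation (9) and Theorem 4 involve no continuation and can be used with data. No measurements have been reanalysed, and the present work does not decide whether the reported effect is real.

---

| $T_\pi$ (MeV) | $\delta_3$ | $\delta_1$ | Largest $ISB$, Eq. (10) | $10^3\,y_0$ | Least $10^3(y-y_0)$, Eq. (11) | Least $(y-y_0)/y_0$ |
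|---|---|---|---|---|---|---|
| 30 | −3.12° | 5.13° | 0.062% | 6.32 | 0.74 | (11.8 ± 2.2)% |
| 50 | −4.66° | 6.51° | 0.052% | 10.77 | 1.37 | (12.7 ± 2.4)% |
| 70 | −6.25° | 7.50° | 0.024% | 15.31 | 2.09 | (13.7 ± 2.6)% |

**Table 1:** The bounds of Theorem 4 for the s-wave phase shifts of Ref. [3]. $T_\pi$ is the pion laboratory kinetic energy. The last two columns assume $ISB=7.5\%$. The uncertainties reflect only the ±1.3% on $ISB$.
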